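\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\textsc{External Field QED on Cauchy Surfaces\\ at the Optimal Sobolev Regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deckert and Merkl proved, for smooth and compactly supported four-vector potentials, that the polarization class of the Dirac sea on a Cauchy surface determines, and is determined by, the tangential components of the potential. We find the exact range of Sobolev spaces in which this theorem is true. It holds for all potentials of finite duration in $H^s(\R^4)$ if and only if $s\ge\sqrt5/2$. For bounded potentials it holds if and only if $s\ge1$. The surface need only be Lipschitz, and the potential need not have compact support in space. Our counterexamples show that a field with finite space-time integral of the energy density can create infinitely many pairs.
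\end{abstract}

\section{Introduction and Setup}

In external field quantum electrodynamics (QED), each electron of the Dirac sea moves in a given real potential $A=(A_\mu)=(A_0,\bA)$ according to
\begin{equation}\label{dirac}
i\partial_t\psi=(H_0+V^A)\psi,\qquad H_0=\boldsymbol\alpha\cdot\bp+\beta m,\qquad V^A=\alpha^\mu A_\mu .
\end{equation}
Here $m>0$, $\bp=-i\nabla$, $\alpha^0=1$, and $\psi(t)\in\cH=L^2(\R^3,\C^4)$. Let $P_\pm$ be the projectors onto the positive and negative spectral subspaces $\cH_\pm$ of $H_0$. For closed subspaces we write $\mathcal V\approx\mathcal V'$ if their projectors differ by an element of the Hilbert-Schmidt class $I_2$. By the Shale-Stinespring theorem \cite{SS}, a unitary $U$ lifts to a map between the Fock spaces built on $\mathcal V$ and $\mathcal V'$ exactly when $U\mathcal V\approx\mathcal V'$. Thus the $\approx$-class of the evolved sea tells us which Fock spaces may be used.

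We fix $T>0$ and consider potentials that vanish for $t$ outside a compact subset of $(0,T)$. If $A\in L^1L^\infty$ (time norm first), the Dyson series gives a unitary propagator $U^A(t,t')$ for \eqref{dirac}, and we set $S^A=e^{iTH_0}U^A(T,0)$.

\begin{definition}[Polarization Classes]\label{def:class}
A \emph{surface} $\Sigma$ is the graph of a Lipschitz function $t_\Sigma:\R^3\to\R$ with $|\nabla t_\Sigma|<1$ almost everywhere. Let $\theta$ be the indicator function of its past $\{t<t_\Sigma(\bx)\}$. We set
\[
S^A_\Sigma:=S^{\theta A},\qquad \cC_\Sigma(A):=[S^A_\Sigma\cH_-]_\approx .
\]
For $A\in H^1(\R^4)$, the \emph{tangential trace} $A|_{T\Sigma}$ is $\bA+A_0\nabla t_\Sigma$, formed with the Sobolev trace of $A$ on $\Sigma$.
\end{definition}

This is the definition of \cite{DM} in the interaction picture, where spinors on $\Sigma$ are identified with free solutions. Indeed, the solution for the potential $\theta A$ agrees with the solution for $A$ below $\Sigma$ and is free above $\Sigma$. In the setting and notation of \cite{DM} this says $U^A_{\Sigma\Sigma_{\rm in}}=U^0_{\Sigma\Sigma_{\rm in}}S^A_\Sigma$, with $\Sigma_{\rm in}=\{t=0\}$.

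The main theorem of Deckert and Merkl \cite[Theorem 1.5]{DM} is the equivalence
\begin{equation}\label{main}
\cC_\Sigma(A)=\cC_\Sigma(\widetilde A)\qquad\Longleftrightarrow\qquad A|_{T\Sigma}=\widetilde A|_{T\Sigma}
\end{equation}
for $A,\widetilde A\in C_c^\infty$ and smooth $\Sigma$ with $\sup|\nabla t_\Sigma|<1$. For hyperplanes it goes back to Ruijsenaars \cite{R} and to Deckert, D\"urr, Merkl and Schottenloher \cite{DDMS}; see also \cite{FS,LM} and the survey \cite{DM2}. Static non-smooth potentials are treated in \cite{KS}. For time-dependent non-smooth potentials, the conditions known to us that ensure $S^A\cH_-\approx\cH_-$ involve two time derivatives of $A$ \cite{P,Sch}.

Deckert and Merkl remark that their hypothesis on $A$ is stronger than necessary. Scaling and first-order perturbation theory both suggest $A\in H^1(\R^4)$ as the right one, and fields with square integrable field strength already appear in Schwinger's work \cite{Schw}. We show that this guess is correct for bounded potentials and wrong in general.

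\subsection{Main Results}

Set
\[
s_*:=\frac{\sqrt5}{2}=1.118\ldots,\qquad \cA_1:=H^1(\R^4)\cap L^1L^\infty,\qquad \cA_2:=H^{s_*}(\R^4).
\]
We call $A$ \emph{regular} if $A\in H^k(\R^4)$ for all $k$. Since $\cA_2\not\subset L^1L^\infty$, the evolution for this class has to be constructed first.

\begin{theorem}[Evolution]\label{thm:evol}
Let $A\in\cA_2$, and let regular potentials $A_n$ converge to $A$ in $H^{s_*}$. Then $U^{A_n}(t,t')$ and $S^{A_n}_\Sigma$ converge strongly to unitary operators $U^A(t,t')$ and $S^A_\Sigma$, which do not depend on the sequence.
\end{theorem}

With these operators Definition~\ref{def:class} extends to $\cA_2$.

\begin{theorem}[Identification of Polarization Classes]\label{thm:ident}
Let $\Sigma$ be a surface, and let $A,\widetilde A$ both belong to $\cA_1$ or both belong to $\cA_2$. Then \eqref{main} holds, the traces being compared almost everywhere.
\end{theorem}

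In particular, for these potentials $S^A$ lifts to standard Fock space, and $U^A(t,0)$ does so if and only if $\bA(t)=0$. The next result shows that the exponents $s_*$, $1$ and $\infty$ in the hypotheses cannot be lowered.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\Sigma=\{t=T\}$. Each of the following spaces contains a compactly supported $A$ which vanishes near $\Sigma$ and yet satisfies $\cC_\Sigma(A)\ne\cC_\Sigma(0)$:
\begin{enumerate}[(i)]
\item $H^s(\R^4)$, for any given $s<s_*$;
\item $H^1(\R^4)\cap\bigcap_{1\le q<\infty}L^1L^q$;
\item $\bigcap_{0<\delta<1}C^\delta(\R^4)$, and hence $L^\infty\cap H^s(\R^4)$ for every $s<1$.
\end{enumerate}
In (i) and (ii), $P_+S^AP_-$ is not even compact.
\end{theorem}

The evolution in (i) and (ii) is unambiguous. The potential is smooth except at one point, the classical solutions that vanish near this point have dense initial data, and their evolution extends to a unitary operator.

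Thus \eqref{main} is valid on $H^s$ exactly for $s\ge\sqrt5/2$, and on $H^s\cap L^\infty$ exactly for $s\ge1$.

\subsection{Outlook}

As in \cite{DM}, the second-quantized evolution is obtained up to a phase. We do not discuss this phase or the current that depends on it; see \cite{DM2}. It would be interesting to know how much regularity of $A$ a construction of the current requires.

\subsection{Definitions, Constants, Notation, and previous Results}

Constants $C,c>0$, and those implicit in $\lesssim$, may depend on $m$ and $T$. We write $\omega_p=\sqrt{p^2+m^2}$, $U(t)=U^A(t,0)$ and $V=V^A$. The symbol of $P_\pm$ is $P_\pm(p)$, and $\nabla P_-$ is the Fourier multiplier with symbol $\nabla_pP_-(p)$. The projectors for $m=0$ are $P^0_\pm$. We fix standard mollifiers $\rho_n\ge0$ on $\R^4$.

We use three facts about Sobolev spaces.
\begin{enumerate}[(S1)]
\item $H^1(\R^4)\subset C_0(\R,L^2\cap L^3)\cap L^2L^6$.
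\item If $A\in H^1(\R^4)$, then for almost every $x\in\Sigma$ the functions $A(x+\cdot/\lambda)$ converge in $L^2_{\rm loc}(\R^4)$, as $\lambda\to\infty$, to the value of the trace at $x$ \cite[Chapter 4]{EG}.
\item Multiplication by $\theta$ is bounded on $H^\sigma(\R^4)$ for $0\le\sigma<1/2$. This is the half-space result of \cite{St} after a bi-Lipschitz change of variables.
\end{enumerate}

Let $A,\widetilde A\in L^1L^\infty$. By the Dyson series, solutions propagate with speed at most one. Hence nothing propagates from the future of $\Sigma$ into its past, and the series factorizes:
\begin{equation}\label{factor}
S^{\theta A+(1-\theta)\widetilde A}=S^{(1-\theta)\widetilde A}S^{\theta A}=S^{\widetilde A}(S_\Sigma^{\widetilde A})^*S^A_\Sigma .
\end{equation}
For a free solution $\psi$ with $C_c^\infty$ data, Duhamel's formula and causality give
\begin{equation}\label{duhamel}
\begin{aligned}
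U^A(t',t)\psi(t)&=\psi(t')+i\int_{t'}^tU^A(t',r)(V\psi)(r)\,dr,\\
(S^A_\Sigma)^*\psi(0)&=\psi(0)+i\int_0^TU^A(0,r)(\theta V\psi)(r)\,dr .
\end{aligned}
\end{equation}
Differentiating the scalar product of the solutions for $\theta A$ and $\theta\widetilde A$ gives, for $\psi\in\cH$,
\begin{equation}\label{stab}
\|(S^A_\Sigma-S_\Sigma^{\widetilde A})\psi\|^2\le2\int\theta\,|V^A-V^{\widetilde A}|\,|U^A(t,0)\psi|\,|U^{\widetilde A}(t,0)\psi|\,d^4x .
\end{equation}
The same computation applies to $U^A(t,t')$ with data at time $t'$, and to $(S^{(1-\theta)A})^*$ with $1-\theta$ in place of $\theta$ and data at time $T$.

Finally, if $A\in L^1L^\infty\cap L^2$, the propagators for $\rho_n*A$ converge strongly to $U^A$. Indeed, the error is at most $\int\|(\rho_n*V-V)U(t)\psi\|dt$, and $U(t)\psi$ can be approximated in $C([0,T],\cH)$ by bounded functions.

\section{Proofs}

The starting point is \eqref{factor}. It turns the comparison of two classes into a scattering problem for the potential glued from $A$ and $\widetilde A$ along $\Sigma$. The tangential traces agree exactly when the field strength of the glued potential has no surface term. We therefore bound $\|[S^A,P_-]\|_{I_2}$ in terms of the field strength. The number $s_*$ comes from thin wave guides along light rays. Such a guide has small Sobolev norm, but it can keep an electron and a positron together, so that a weak resonant field creates the pair with sizeable probability.

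Several tools are borrowed. The instantaneous spectral projector is the Furry picture used in \cite{FS}, and integration by parts in time is classical in this subject \cite{R,P,LM,DDMS}. Frequency dependent subdivision of time is due to Bahouri-Chemin and Tataru \cite{BC,T}. The use of $p$-variation and stopping times follows \cite{KT}, and the $L^4$ estimate on cubes is of the type introduced in \cite{KlT}. The light-front reduction is that of \cite{KSo}. Wave guides serve as counterexamples to Strichartz estimates in \cite{ST}.

\paragraph{Section Overview} Section~\ref{sec:ops} states four estimates for regular potentials. Section~\ref{sec:main} derives the main results from them. The estimates are proven in Sections~\ref{sec:furry}--\ref{sec:pulse}, with two auxiliary lemmas deferred to the appendix.

\subsection{The Operators $\Pi(t)$ and $I(t)$}\label{sec:ops}

Let $A$ be regular. The operator $D(t)=H_0+\boldsymbol\alpha\cdot\bA(t)$ satisfies $D^2\ge m^2$, because $\beta$ anticommutes with $\boldsymbol\alpha$. Let $\Pi(t)$ be its negative spectral projector. The electric field enters through
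\[
X:=\dot D+i[A_0,D]=\sum_{j=1}^3\alpha^j(\partial_0A_j-\partial_jA_0).
\]
For a matrix valued function $Y$ on $\R^3$, let $\cL(Y)$ be the operator with momentum space kernel
\begin{equation}\label{kernel}
-(2\pi)^{-3/2}\,\frac{P_+(p)\widehat Y(p-q)P_-(q)+P_-(p)\widehat Y(p-q)P_+(q)}{\omega_p+\omega_q},
\end{equation}
and put
\[
G^X(t)=\int_0^te^{irH_0}\cL(X(r))e^{-irH_0}dr,\qquad I(t)=\int_0^tU(r)^*\cL(X(r))U(r)\,dr .
\]

\begin{lemma}\label{lem:furry}
For $0\le a\in H^1(\R^4)$ there is a constant $C_a$ with the following property. If $A$ is regular and $|\bA|\le\epsilon\,\rho_n*a$ for some $n$ and some $\epsilon\le1$, then
\begin{gather}
\sup_t\|U(t)^*\Pi(t)U(t)-P_--I(t)\|_{I_2}\le\epsilon\,C_a\|X\|_2,\label{furry1}\\
\int_0^T\|\Pi(t)-P_--\bA(t)\cdot\nabla P_-\|_{I_2}^2\,dt\le C_a(1+\|A\|_{H^1}^2).\label{furry2}
\end{gather}
\end{lemma}

Since $\Pi(T)=P_-$, it follows that $\|[S^A,P_-]\|_{I_2}$ and $\|I(T)\|_{I_2}$ differ by at most $\epsilon C_a\|X\|_2$.

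\begin{lemma}\label{lem:bounded}
For regular $A$ one has $\|G^X(t)\|_{I_2}\le C\|X\|_2$ and
\[
\big|\,\|I(t)\|_{I_2}-\|G^X(t)\|_{I_2}\big|\le C\|A\|_{L^1L^\infty}\|X\|_2 .
\]
\end{lemma}

\begin{theorem}\label{thm:disp}
If $A$ is regular and $\|A\|_{H^{s_*}}\le M$, then for $t,t'\in[0,T]$
\[
\text{(i)}\quad\|U^A(t,t')\psi\|_{L^{12/5}}\le C_M\|\psi\|_{H^{1/3}},\qquad\quad\text{(ii)}\quad\|I(t)\|_{I_2}\le C_M .
\]
\end{theorem}

In the next theorem the potentials may live at negative times as well. We denote by $S_0^A$ the scattering operator for $m=0$ in the interaction picture based at $t=0$.

\begin{theorem}\label{thm:pulse}
Let $0\le s<s_*$. There are $c>0$ and, for all large $n$, potentials $A_n\in C_c^\infty$ supported in a fixed ball and unit vectors $\phi_n\in P^0_+\cH$, $\psi_n\in P^0_-\cH$ with Fourier support in $\{|p|\ge n\}$, such that
\[
\|A_n\|_{H^s}\to0,\qquad|\sk{\phi_n,S_0^{A_n}\psi_n}|\ge c .
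\]
\end{theorem}

\subsection{Proofs of Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:evol}]
By \eqref{stab}, H\"older's inequality and Theorem~\ref{thm:disp}(i),
\begin{equation}\label{cauchy}
\|(S_\Sigma^{A_n}-S_\Sigma^{A_k})\psi\|^2\le C_M\|\theta(A_n-A_k)\|_{L^1L^6}\|\psi\|_{H^{1/3}}^2 ,
\end{equation}
and similarly for $U^{A_n}(t,t')$. So the strong limits exist, are isometries, and do not depend on the sequence. They are unitary because the adjoints converge strongly too. For $U^{A_n}(t,t')$ this follows by exchanging $t$ and $t'$. For $S_\Sigma^{A_n}$ it follows from the second line of \eqref{duhamel}. Both lines of \eqref{duhamel} persist in the limit.
\end{proof}

\begin{lemma}\label{lem:key}
Let $A\in\cA_1\cup\cA_2$ and $\Gamma(t)=U(t)P_-U(t)^*$. Then $[S^A,P_-]\in I_2$, and
\[
K^A(t):=\Gamma(t)-P_--\bA(t)\cdot\nabla P_-\quad\text{belongs to}\quad L^2_{\rm loc}(\R,I_2).
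\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:furry} to $\rho_n*A$ with $a=|A|$, together with Lemma~\ref{lem:bounded} or Theorem~\ref{thm:disp}(ii). This gives both claims for $\rho_n*A$, with bounds independent of $n$. All operators involved converge weakly as $n\to\infty$; for $\bA\cdot\nabla P_-$ use (S1) and $\|\bA\cdot\nabla P_-\|\lesssim\|\bA\|_3$. The $I_2$ norm is lower semicontinuous under weak convergence, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}, ``$\Leftarrow$'']
Put $b=A-\widetilde A$, $B=\widetilde A+\theta b$ and $B_n=\rho_n*B$. By Gauss' theorem, $d(\theta b)-\theta\,db$ is a measure on $\Sigma$ with density proportional to $(dt-dt_\Sigma)\wedge b$. It vanishes since $b|_{T\Sigma}=0$. Hence
\begin{equation}\label{dB}
dB=d\widetilde A+\theta\,db .
\end{equation}
We claim that
\begin{equation}\label{claim}
\sup_n\|[S^{B_n},P_-]\|_{I_2}<\infty\qquad\text{and}\qquad S^{B_n}\to S^{\widetilde A}(S_\Sigma^{\widetilde A})^*S^A_\Sigma\quad\text{weakly}.
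\end{equation}
Given this, the limit commutes with $P_-$ modulo $I_2$. So does $S^{\widetilde A}$ by Lemma~\ref{lem:key}, and hence so does $(S_\Sigma^{\widetilde A})^*S^A_\Sigma$. This is the equality of the two classes.

For $\cA_1$, \eqref{dB} gives $dB\in L^2$. The bound in \eqref{claim} then follows from Lemmas~\ref{lem:furry} and \ref{lem:bounded} with $a=|A|+|\widetilde A|$. The convergence follows from \eqref{factor}.

For $\cA_2$, (S3) and \eqref{dB} give $B,dB\in H^{s_*-1}$. We change the gauge. Define $\Omega_0\in H^{s_*}$ by $\widehat\Omega_0=-i\xi\cdot\widehat B/(1+|\xi|^2)$, with Euclidean products in $\R^4$. The Fourier transform of $B-d\Omega_0$ is
\[
\frac{\widehat B+|\xi|^2\widehat B-\xi(\xi\cdot\widehat B)}{1+|\xi|^2}=O\Big(\frac{|\widehat B|+|\widehat{dB}|}{1+|\xi|}\Big),
\]
so $B-d\Omega_0\in H^{s_*}$. Choose $\chi(t)\in C_c^\infty(0,T)$ with $\chi B=B$. Then
\[
B':=B-d(\chi\Omega_0)=\chi(B-d\Omega_0)-\Omega_0\,d\chi\in\cA_2 .
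\]
The solutions for $B_n$ and $\rho_n*B'$ differ by the phase $\exp(-i\rho_n*(\chi\Omega_0))$, which equals $1$ at $t=0$ and $t=T$ for large $n$. Thus $S^{B_n}=S^{\rho_n*B'}$, and the bound in \eqref{claim} follows from Lemma~\ref{lem:furry} and Theorem~\ref{thm:disp}(ii).

The phase does not change absolute values. So the estimate of Theorem~\ref{thm:disp}(i) holds for $B_n$ and $t'\in\{0,T\}$, uniformly in $n$. Moreover, $\theta(B_n-\rho_n*A)\to0$ and $(1-\theta)(B_n-\rho_n*\widetilde A)\to0$ in $L^1L^6$. As in \eqref{cauchy} we obtain the strong limits
\[
S^{\theta B_n}\to S^A_\Sigma,\qquad(S^{(1-\theta)B_n})^*\to S_\Sigma^{\widetilde A}(S^{\widetilde A})^* .
\]
Since $S^{B_n}=S^{(1-\theta)B_n}S^{\theta B_n}$, this proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}, ``$\Rightarrow$'']
Write $\Gamma^A_\Sigma=S^A_\Sigma P_-(S^A_\Sigma)^*$ and assume $Z:=\Gamma^A_\Sigma-\Gamma_\Sigma^{\widetilde A}\in I_2$. We test $Z$ on small wave packets.

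Call $x=(t_\Sigma(\bx),\bx)$ \emph{good} if $t_\Sigma$ is differentiable at $\bx$ with $|\nabla t_\Sigma(\bx)|<1$ and (S2) holds at $x$ for $A$ and $\widetilde A$. Almost every point is good. Fix $f,g\in C_c^\infty(\R^3,\C^4)$ with mean zero and support in the ball of radius $R$ about $0$. We consider pairs $(\bx,\tau)$ with $x$ good and $\tau>R|\nabla t_\Sigma(\bx)|$. Limits as $\lambda\to\infty$ are taken locally in measure on this set. Put
\[
t_\lambda=t_\Sigma(\bx)-\tau/\lambda,\qquad f_\lambda=\lambda^{3/2}f(\lambda(\cdot-\bx)),\qquad g_\lambda=\lambda^{3/2}g(\lambda(\cdot-\bx)),
\]
and let $\phi,\psi$ be the free solutions with data $f_\lambda,g_\lambda$ at time $t_\lambda$.

\emph{Step 1: Hilbert-Schmidt terms are negligible.} Let $K\in L^2_{\rm loc}(\R,I_2)$. The operator $\int|g_\lambda\rangle\langle g_\lambda|\,d\bx$ is a Fourier multiplier bounded by $C\lambda^{-3}|\widehat g(p/\lambda)|^2$. On a bounded set of pairs, the substitution $t=t_\lambda$ therefore gives, with a bounded interval $J$,
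\[
\iint\lambda^2\|K(t_\lambda)g_\lambda\|^2\,d\tau\,d\bx\le C\int_J\big\|K(t)\,|\widehat g|(\bp/\lambda)\big\|_{I_2}^2\,dt .
\]
The right side tends to zero by dominated convergence, since $\widehat g(0)=0$. We apply this to $K^A$ and to $e^{-itH_0}Ze^{itH_0}$. The same substitution gives $\iint\|\bA(t_\lambda)\cdot\nabla P_-g_\lambda\|^2\lesssim\lambda^{-1}\|A\|_2^2$. Hence
\begin{equation}\label{negl}
\lambda\sk{\phi(0),Z\psi(0)}\to0,\qquad\lambda\|K^A(t_\lambda)g_\lambda\|\to0,\qquad\|(\Gamma(t_\lambda)-P_-)g_\lambda\|\to0 ,
\end{equation}
and likewise for $f_\lambda$.

\emph{Step 2: The leading term.} For large $\lambda$, the data $f_\lambda,g_\lambda$ at time $t_\lambda$ lie in the past of $\Sigma$. So \eqref{duhamel} gives
\[
\sk{\phi(0),\Gamma^A_\Sigma\psi(0)}=\sk{f_\lambda+\Phi,\Gamma(t_\lambda)(g_\lambda+\Psi)},\qquad\Psi=i\int_{t_\lambda}^\infty U^A(t_\lambda,t)(\theta V\psi)(t)\,dt,
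\]
with $\Phi$ defined in the same way from $\phi$.

Move $x$ to the origin and dilate by $\lambda$. The mass becomes $m/\lambda$, and the potential becomes $\lambda^{-1}A(x+\cdot/\lambda)$, where $A(x+\cdot/\lambda)\to c:=A(x)$ in $L^2_{\rm loc}$. The surface converges locally uniformly to its tangent plane $\mathcal T$. Since $\mathcal T$ is space-like, the integrand $\theta V\psi$ is supported in a fixed bounded set. Hence $\|\Phi\|,\|\Psi\|=O(1/\lambda)$. By \eqref{duhamel}, the rescaled propagator converges strongly to the free massless one.

Let $\phi^0,\psi^0$ be the free massless solutions with data $f,g$ at time $-\tau$, and define the conserved current
\[
j^\mu=(P^0_-\phi^0)^*\alpha^\mu\psi^0-(\phi^0)^*\alpha^\mu P^0_-\psi^0 .
\]
It has compact support in space. Expanding the scalar product and using \eqref{negl}, we get
\[
\lambda\big(\sk{\phi(0),\Gamma^A_\Sigma\psi(0)}-\sk{f_\lambda,P_-g_\lambda}\big)\to\sk{f,\mathbf c\cdot\nabla P^0_-g}+i\int_{\mathcal D}c_\mu j^\mu\,d^4y,
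\]
where $\mathcal D$ is the region above $\{t=-\tau\}$ and below $\mathcal T$. Let $\Omega(y)=c_\mu y^\mu$. Since $\mathbf c\cdot\nabla P^0_-=-i[\Omega,P^0_-]$, the first term equals $i\int_{t=-\tau}\Omega j^0$. Also $c_\mu j^\mu=\partial_\mu(\Omega j^\mu)$. By Gauss' theorem the limit is
\begin{equation}\label{flux}
i\int_{\mathcal T}\Omega\,j^\mu\,d\sigma_\mu .
\end{equation}

\emph{Step 3: Conclusion.} Subtract the corresponding formula for $\widetilde A$. By \eqref{negl}, the flux \eqref{flux} with $c=(A-\widetilde A)(x)$ vanishes for almost all $(\bx,\tau)$. Let $R$, $f$ and $g$ run through countable dense sets. Every spatially compact free solution satisfies our support condition at time $-\tau$, with a suitable $R$, once $\tau$ is large. Hence, for almost every $x$, \eqref{flux} vanishes for all smooth, spatially compact massless solutions $\phi^0,\psi^0$ of mean zero. These include all first derivatives of smooth, spatially compact solutions.

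The flux and $P^0_-$ are Lorentz invariant. In the rest frame of $\mathcal T$ the flux equals $\sk{\phi^0,\mathbf c'\cdot\nabla P^0_-\psi^0}$, where $\mathbf c'$ represents $c|_{\mathcal T}$. Taking derivatives in the first spatial direction as test solutions, we find $p_1^2\,\mathbf c'\cdot\nabla P^0_-(p)=0$ for all $p\ne0$. As $P^0_-(p)=\frac12(1-\boldsymbol\alpha\cdot p/|p|)$, this forces $\mathbf c'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Claim (i): We may assume $s\ge0$. We base the interaction picture at $t_0=T/2$, which conjugates $S^A$ by a unitary commuting with $P_\pm$. Choose disjoint closed balls $O_j\subset\R^3$ of radii $r_j<T/4$ that shrink to a point outside all of them. Choose $\chi_j\in C_c^\infty(\R^3,[0,1])$ equal to $1$ on $O_j$ and to $0$ on the other balls.

For each $j$, dilate and translate the ball of Theorem~\ref{thm:pulse} into the double cone with base $\{t_0\}\times O_j$. The massless equation is invariant under these operations. Taking $n=n_j$ large, we obtain a potential $A^{(j)}$ and unit vectors $\phi_j,\psi_j$ with
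\[
\|A^{(j)}\|_{H^s}\le2^{-j},\qquad\|P_-\chi_j\phi_j\|+\|P_+\psi_j\|\le1/j,\qquad\psi_j\rightharpoonup0 .
\]
Here we used that $[P_-,\chi_j]$ is compact and that $|P_\pm(p)-P^0_\pm(p)|\le m/|p|$. Restoring the mass changes the scattering operator by $O(mr_j)$ in norm. Therefore $|\sk{\phi_j,(S^{A^{(j)}}-1)\psi_j}|\ge c-o(1)$.

Let $A=\sum_jA^{(j)}\in H^s$. In the interaction picture $A^{(j)}$ acts only on $L^2(O_j)$. Smooth data that vanish near the limit point thus meet only finitely many $A^{(j)}$. Their classical evolution extends to the unitary operator $S^A=1+\sum_j(S^{A^{(j)}}-1)$. Hence
\[
c-o(1)\le|\sk{\chi_j\phi_j,(S^A-1)\psi_j}|\le\|P_+S^AP_-\psi_j\|+o(1),
\]
and $P_+S^AP_-$ is not compact.

Claim (ii): Take $s=1$ above. The dilation $A\mapsto r^{-1}A(\cdot/r)$ with $r\le1$ does not increase the $H^1$ norm, increases the momenta of $\phi_j$ and $\psi_j$, and multiplies the $L^1L^q$ norm by $r^{3/q}$. So we can also arrange $\|A^{(j)}\|_{L^1L^j}\le2^{-j}$. The supports are uniformly bounded, so $A\in L^1L^q$ for all $q<\infty$.

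Claim (iii): Fix a ball $O$ with closure in $(0,T)\times\R^3$. Let $\mathcal X$ be the Fr\'echet space obtained by completing $C_c^\infty(O,\R^4)$ in the $C^\delta$ norms, $\delta<1$. The function $A\mapsto\|[S^A,P_-]\|_{I_2}$ is lower semicontinuous on $\mathcal X$. Suppose it is finite everywhere. By Baire's theorem, for every $\epsilon>0$ it is bounded in a neighborhood of some smooth $A'$ with $\|A'\|_\infty<\epsilon$.

Take $0\le\chi\in C_c^\infty(O)$, $\chi\ne0$, and put
\[
A_\lambda=A'+\frac{\log\lambda}{\lambda}\,\chi\sin(\lambda t)\,dx^1 .
\]
Then $A_\lambda\to A'$ in $\mathcal X$, and $X=(\log\lambda)\chi\cos(\lambda t)\alpha^1+O(1)$ in $L^2$. Apply Lemma~\ref{lem:furry} with a fixed $a$ equal to $1$ near $\overline O$, then Lemma~\ref{lem:bounded} and Lemma~\ref{lem:free}(ii). This gives
\[
\|[S^{A_\lambda},P_-]\|_{I_2}\ge(c-C\epsilon)\log\lambda-O(1),
\]
with $c$ and $C$ independent of $\epsilon$. For small $\epsilon$ this is a contradiction.
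\end{proof}

\subsection{Proof of Lemma~\ref{lem:furry} and Lemma~\ref{lem:bounded}}\label{sec:furry}

\begin{proof}[Proof of Lemma~\ref{lem:furry}]
At fixed $t$ write $a_n=(\rho_n*a)(t)$, $\mathsf A=\boldsymbol\alpha\cdot\bA(t)$, $R=(D-i\eta)^{-1}$ and $R_0=(H_0-i\eta)^{-1}$. By (S1), $\sup_t\|(a(t)-M)_+\|_3\to0$ as $M\to\infty$. Sobolev's inequality then gives $\|a_n\psi\|\le\frac12\|H_0\psi\|+M\|\psi\|$ with $M$ depending only on $a$. Together with $D^2\ge m^2$ this yields $H_0^2\le C_aD^2$. Consequently, using operator monotonicity for the second bound,
\begin{equation}\label{compare}
\|R_0^{-1}R\|\le C_a,\qquad\big\||H_0|^{3/4}|D|^{-3/4}\big\|\le C_a .
\end{equation}

We first show that for $R'\in\{R,R_0\}$ and any matrix valued $Y\in L^2\cap L^\infty$,
\begin{equation}\label{triple}
\Big\|\int_\R R\,\mathsf A\,R_0\,Y\,R'\,d\eta\Big\|_{I_2}\le\epsilon\,C_a\|\nabla a_n\|_2\|Y\|_2 .
\end{equation}
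Split $a_n$ at frequency $|\eta|$. Estimate the low part in $L^\infty$ and the high part in $L^3$. By \eqref{compare}, Cauchy-Schwarz and Sobolev's inequality,
\[
\|R\mathsf A\|^2\le\epsilon^2C_a\Big(|\eta|^{-3/2}\int_{|k|<|\eta|}|k|^{5/2}|\widehat a_n|^2dk+\int_{|k|>|\eta|}|k|\,|\widehat a_n|^2dk\Big).
\]
Thus $\int\|R\mathsf A\|^2d\eta\le\epsilon^2C_a\|\nabla a_n\|_2^2$. Let $D'\in\{D,H_0\}$ be the operator with resolvent $R'$. Then
\[
\big\|R_0Y|D'|^{-3/4}\big\|_{I_2}^2\le C_a\|Y\|_2^2\,\sup_k\int\frac{dq}{(|q+k|^2+\eta^2)|q|^{3/2}}\le C_a|\eta|^{-1/2}\|Y\|_2^2 .
\]
For $Q\in I_2$, the spectral theorem gives $\int|\eta|^{-1/2}\||D'|^{3/4}R'Q\|_{I_2}^2d\eta=C\|Q\|_{I_2}^2$. Pairing the integral in \eqref{triple} with $Q$ and applying Cauchy-Schwarz in $\eta$ proves \eqref{triple}.

Now $\Pi=\frac12-\frac1{2\pi}\int R\,d\eta$ as a strong principal value, and $\frac d{dt}U^*RU=-U^*RXRU$. Hence
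\[
\frac d{dt}U^*\Pi U=\frac1{2\pi}\int U^*RXRU\,d\eta .
\]
By residues, $\frac1{2\pi}\int R_0XR_0\,d\eta=\cL(X)$. Furthermore,
\[
RXR-R_0XR_0=-R\mathsf AR_0XR-R_0XR_0\mathsf AR .
\]
The integrals of these two terms are bounded by \eqref{triple} and its adjoint. Integration in $t$ gives \eqref{furry1}.

Similarly, $\Pi-P_-=\cL(\mathsf A)-\frac1{2\pi}\int R\mathsf AR_0\mathsf AR_0\,d\eta$. The last term is bounded in $L^2([0,T],I_2)$ by \eqref{triple} and (S1). The kernel \eqref{kernel} of $\cL(\mathsf A)$ has the form $(2\pi)^{-3/2}\widehat\bA(p-q)\cdot\mathbf l(p,q)$, where $\mathbf l(q,q)=\nabla P_-(q)$ and
\[
|\mathbf l(p,q)-\mathbf l(q,q)|\le C|p-q|\,\omega_q^{-2}.
\]
For $|p-q|\le\omega_q/2$ this follows by differentiation, and otherwise from $|\mathbf l|\le C/\omega_q$. Since $\int\omega_q^{-4}dq<\infty$, we get $\|\cL(\mathsf A)-\bA\cdot\nabla P_-\|_{I_2}\le C\|\nabla\bA(t)\|_2$. This proves \eqref{furry2}.
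\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
The first bound is Lemma~\ref{lem:free}(i). With $\cW(t)=e^{itH_0}U(t)$ and $V_I(t)=e^{itH_0}V(t)e^{-itH_0}$, integration by parts gives
\[
I(t)=\cW(t)^*G^X(t)\cW(t)-i\int_0^t\cW^*[V_I,G^X]\cW\,dr ,
\]
and the second bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disp}}\label{sec:disp}

In this section $s=s_*$ and $\kappa=s-\frac12$. The value of $s_*$ enters through the identity
\begin{equation}\label{golden}
\kappa(1-\kappa)=2s-2 .
\end{equation}
Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be a smooth inhomogeneous Littlewood-Paley decomposition in space, and let $\psi_\lambda=\Delta_\lambda\psi$. We allow spinors with values in $\C^4\otimes\ell^2$, so that the estimates also apply to $U(t)Q$ with $Q\in I_2$.

For a right-continuous path $u$ in a Hilbert space, defined on an interval $J\subset[0,T]$, define its $\frac32$-variation by $[u]^{3/2}=\sup\sum_i\|u(t_{i+1})-u(t_i)\|^{3/2}$, with the supremum over all partitions. Put
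\[
n_\lambda=\lambda^{2s-2},\qquad|u|_\lambda=\sup_t\|u(t)\|+n_\lambda^{-2/3}[u],\qquad\|\phi\|_{(\lambda)}=|e^{itH_0}\phi|_\lambda .
\]
For $h>0$, the \emph{stopping times} of $u$ start at the left endpoint $t_0$ and are given by $t_{i+1}=\inf\{t>t_i:\|u(t)-u(t_i)\|\ge h\}$. Let $u^h$ equal $u(t_i)$ on $[t_i,t_{i+1})$. Then $\|u-u^h\|\le h$, and there are at most $([u]/h)^{3/2}$ jumps. Telescoping over $h=2^{-j}$, we see that $|u|_\lambda\le1$ implies
\begin{equation}\label{steps}
u=\sum_{j\ge0}u_j,\qquad\sup_t\|u_j\|\lesssim2^{-j},\qquad u_j\text{ a step function with }\lesssim n_\lambda2^{3j/2}\text{ steps}.
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $\phi$, $\psi$ and the matrix valued function $F$ have spatial frequencies $\lesssim\lambda$, $\lesssim\nu$ and $\lesssim\mu$, respectively, where $1\le\nu\lesssim\lambda$ and $\mu\ge1$. Then
\[
\Big|\int_J\sk{\phi,F\psi}\,dt\Big|\lesssim\lambda^\kappa\min(\mu,\nu)^{1/2}\,\|F\|_{L^2(J\times\R^3)}\|\phi\|_{(\lambda)}\|\psi\|_{(\nu)} .
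\]
\end{lemma}

\begin{proof}
Normalize the last two norms and decompose $\phi$ and $\psi$ by \eqref{steps}. For the terms with indices $j$ and $k$, the interval $J$ splits into $\lesssim n_\lambda(2^{3j/2}+2^{3k/2})$ intervals on which both are free solutions. Apply Lemma~\ref{lem:free}(iii) on each and sum by Cauchy-Schwarz. This multiplies the free bound by $Cn_\lambda^{1/2}(2^{3j/4}+2^{3k/4})2^{-j-k}$. The sum over $j,k$ converges, and $\lambda^{1/2}n_\lambda^{1/2}=\lambda^\kappa$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $A$ be as in Theorem~\ref{thm:disp}, let $|r|\le\frac13$ and $t'\in[0,T]$. Every solution $\psi$ of \eqref{dirac} with $H^1$ data satisfies, on $[0,T]$,
\[
\sup_\lambda\lambda^r\|\psi_\lambda\|_{(\lambda)}\le C_M\sup_\lambda\lambda^r\|\psi_\lambda(t')\| .
\]
\end{lemma}

\begin{proof}
We can divide $[0,T]$ into $O(1+M^2/\epsilon^2)$ intervals $J$ with $\|V\|_{L^2(J,H^s)}\le\epsilon$. By iteration it suffices to treat one such interval, with $t'\in J$ and $\epsilon$ a small constant. The quantity $Y=\sup_\nu\nu^r\|\psi_\nu\|_{(\nu)}$ is finite, because a regular potential preserves $H^1$. Fix $\lambda$ and normalize $Y=\lambda^r$, so that $\|\psi_\nu\|_{(\nu)}\le(\lambda/\nu)^r$ for all $\nu$. We shall prove
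\begin{equation}\label{boot}
\|\psi_\lambda\|_{(\lambda)}\le\|\psi_\lambda(t')\|+C\sqrt\epsilon .
\end{equation}
Undoing the normalization gives $Y\le\sup_\lambda\lambda^r\|\psi_\lambda(t')\|+C\sqrt\epsilon\,Y$, which proves the lemma.

\emph{Distant frequencies.} Write $\psi=\psi'+\psi''$ with $\psi'=\sum_{\lambda/8\le\nu\le8\lambda}\psi_\nu$. Suppose $\phi$ has frequencies in the support of $\Delta_\lambda$ and $\|\phi\|_{(\lambda)}\le2$. It is coupled to a term $\psi_\nu$ of $\psi''$ only by frequencies of $V$ comparable to $\max(\lambda,\nu)$. So Lemma~\ref{lem:bilinear} gives, on every subinterval of $J$,
\begin{equation}\label{far}
\Big|\int\sk{\phi,V\psi''}dt\Big|\lesssim\epsilon\sum_\nu\min\Big(\frac\lambda\nu,\frac\nu\lambda\Big)^{1/2}\Big(\frac\lambda\nu\Big)^r\lesssim\epsilon .
\end{equation}
Bernstein's inequality gives
\begin{equation}\label{crude}
\|\Delta_{\le\mu}V\|_{L^1L^\infty}\lesssim\epsilon\mu^{1-\kappa},\qquad\|\Delta_\lambda(V\psi)\|_{L^1L^2}\lesssim\epsilon\lambda^{1-\kappa}.
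\end{equation}
In the second bound, $\psi'$ is handled by the first, and a term $\psi_\nu$ of $\psi''$ contributes at most $C\epsilon\min(\lambda,\nu)^{3/2}\max(\lambda,\nu)^{-s}(\lambda/\nu)^r$.

\emph{The supremum.} Since $V$ is Hermitian and $\Delta_\lambda\psi'=\psi_\lambda$,
\[
\frac d{dt}\|\psi_\lambda\|^2=2\im\sk{\psi_\lambda,[\Delta_\lambda,V]\psi'}+2\im\sk{\Delta_\lambda\psi_\lambda,V\psi''}.
\]
The commutator term is $\int k_\lambda(y)\,(V(\cdot-y)-V)\,\psi'(\cdot-y)\,dy$, where $\int|y||k_\lambda(y)|dy\lesssim\lambda^{-1}$. Also $\|\Delta_\mu(V(\cdot-y)-V)\|_2\lesssim\epsilon|y|\mu^{1-s}$, and only $\mu\lesssim\lambda$ contribute. By Lemma~\ref{lem:bilinear}, the time integral of the first term is $\lesssim\epsilon\lambda^{\kappa-1}\sum_{\mu\lesssim\lambda}\mu^{1-\kappa}\lesssim\epsilon$. With \eqref{far} we obtain
\begin{equation}\label{energy}
\sup_t\|\psi_\lambda(t)\|^2\le\|\psi_\lambda(t')\|^2+C\epsilon .
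\end{equation}

\emph{The variation.} Let $u=e^{itH_0}\psi_\lambda$. For $h\le1$ let $t_0<\dots<t_N$ be its stopping times, $N=N(h)$, and put $\phi=\Delta_\lambda e^{-itH_0}(u-u^h)$. Then $\|\phi(t)\|\le h$ and $\|\phi\|_{(\lambda)}\le2$, and
\[
Nh^2=\sum_i\|u(t_{i+1})-u(t_i)\|^2=2\operatorname{Re}\int_{t_0}^{t_N}\sk{u-u^h,\dot u}\,dt=2\im\int_{t_0}^{t_N}\sk{\phi,V\psi}\,dt .
\]
Let $\mu=\lambda^\kappa/h$, and suppose first that $\mu\le\lambda$. In the term with $\psi'$, estimate $\Delta_{\le\mu}V$ by \eqref{crude} and the higher dyadic pieces of $V$ by Lemma~\ref{lem:bilinear}. For $\psi''$ use \eqref{far}. The result is
\[
Nh^2\lesssim\epsilon\big(h\mu^{1-\kappa}+(\lambda/\mu)^\kappa\big).
\]
This also holds if $\mu>\lambda$, since then $Nh\le\|\dot u\|_{L^1}\lesssim\epsilon\mu^{1-\kappa}$ by \eqref{crude}. Both terms in the bracket equal $h^\kappa\lambda^{\kappa(1-\kappa)}$. By \eqref{golden},
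\[
N(h)\lesssim\epsilon\,n_\lambda h^{\kappa-2}.
\]
In any partition, at most $N(h)$ increments of $u$ exceed $2h$, and none exceeds $2$. Summing over dyadic $h\le1$ and using $\kappa>\frac12$, we get $[u]^{3/2}\lesssim\sum_hh^{3/2}N(h)\lesssim\epsilon n_\lambda$. Together with \eqref{energy} this proves \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
Constants may now depend on $M$. Lemma~\ref{lem:apriori} with $r=\frac13$ bounds $\psi(t)$ in $H^{1/4}\subset L^{12/5}$. This gives (i), by density of $H^1$ in $H^{1/3}$.

For (ii), let $Q$ have a Schwartz kernel and $\|Q\|_{I_2}=1$. With $\cW=e^{itH_0}U(t)$,
\[
\tr(Q^*I(t))=\int_0^t\tr\big((\cW Q\cW^*)^*\dot G^X\big)\,dr .
\]
Decompose $\cW Q\cW^*$ into the terms $Q_\lambda=\Delta_\lambda\cW Q\cW^*\Delta_{\le\lambda}$ and $\Delta_{<\lambda}\cW Q\cW^*\Delta_\lambda$. We treat the first family; the second is handled in the same way after taking adjoints.

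Put $d_{\lambda\nu}=\min(\lambda/\nu,\nu/\lambda)^{1/3}$. Lemma~\ref{lem:apriori} with $r=\pm\frac13$ and with $r=0$ gives, for all $Q'\in I_2$,
\[
|\Delta_\lambda\cW\Delta_\nu Q'|_\lambda\lesssim d_{\lambda\nu}\|\Delta_\nu Q'\|_{I_2},\qquad[\Delta_{\le\lambda}\cW Q']\lesssim n_\lambda^{2/3}\|Q'\|_{I_2}.
\]
Insert $Q=\sum_\nu\Delta_\nu Q$ in $Q_\lambda$ and use the product rule for increments. This yields
\[
|Q_\lambda|_\lambda\lesssim c_\lambda:=\sum_\nu d_{\lambda\nu}\|\Delta_\nu Q\|_{I_2},\qquad\sum_\lambda c_\lambda^2\lesssim1 .
\]
By Sobolev's inequality, $\|V\psi\|_{H^{s-3/2}}\lesssim\|V\|_{H^s}\|\psi\|$ on $\R^3$. Hence also $\|\dot Q_\lambda\|_{L^2I_2}\lesssim\lambda^{3/2-s}$.

The kernel of $Q_\lambda$ is supported in $\mathcal R=\{|p|,|q|\le2\lambda,\ \omega_p+\omega_q\ge2c\lambda\}$ for a fixed $c>0$. Split $X=X'_\lambda+X''_\lambda$ into the parts with time frequencies $|\xi|\le c\lambda$ and $|\xi|>c\lambda$.

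For $X''_\lambda$, decompose $Q_\lambda$ by \eqref{steps} and apply Lemma~\ref{lem:free}(i) on each step. By Cauchy-Schwarz the contribution is
\[
\lesssim c_\lambda\sum_j2^{-j}(n_\lambda2^{3j/2})^{1/2}\|X''_\lambda\|_2\lesssim c_\lambda\,\lambda^{s-1}\|X''_\lambda\|_2 .
\]
This is summable in $\lambda$, since $\sum_\lambda\lambda^{2s-2}\|X''_\lambda\|_2^2\lesssim\|X\|_{H^{s-1}}^2\lesssim1$.

For $X'_\lambda$, the kernel of $\dot G^{X'_\lambda}$ on $\mathcal R$ has time frequencies $\xi\pm(\omega_p+\omega_q)$, of modulus at least $c\lambda$. Dividing by them produces a primitive $G'$ of this restricted kernel. Let $\widetilde X$ be the space-time Fourier transform of $X$. From \eqref{kernel},
\[
\|G'\|_{L^2I_2}\lesssim\lambda^{-1/2}\|X\|_2,\qquad\sup_t\|G'(t)\|_{I_2}\lesssim\lambda^{-1/2}\int_{|\xi|\le c\lambda}\|\widetilde X(\xi,\cdot)\|_2\,d\xi\lesssim\lambda^{1-s}.
\]
Integration by parts bounds the contribution by $2\sup_t\|G'\|_{I_2}+\|G'\|_{L^2I_2}\|\dot Q_\lambda\|_{L^2I_2}\lesssim\lambda^{1-s}$. This is summable too, and (ii) follows by duality.
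\end{proof}

\subsection{Proof of Theorem~\ref{thm:pulse}}\label{sec:pulse}

In this section $m=0$. We use the coordinates $v=(t+x^3)/2$, $u=x^3-t$ and $y=(x^1,x^2)$, and put $k=-i\partial_u$. For a potential $A=w\,dv$ one has $V^A=w(1+\alpha^3)/2$. In terms of $\psi_\pm=\frac12(1\pm\alpha^3)\psi$, equation \eqref{dirac} reads
\[
i\partial_v\psi_+=\boldsymbol\alpha_\perp\cdot\bp_\perp\,\psi_-+w\psi_+,\qquad2k\psi_-=\boldsymbol\alpha_\perp\cdot\bp_\perp\,\psi_+ .
\]
Fix a unit spinor $e=\alpha^3e$. If $w$ does not depend on $u$, then $k$ is conserved. Every scalar solution of
\begin{equation}\label{schr}
i\partial_vf=\Big(-\frac{\Delta_y}{2k}+w\Big)f
\end{equation}
with $k$ bounded away from zero then gives a Dirac solution with $\psi_+=fe$. Where $w=0$, its energy is $k+p_\perp^2/(4k)$. This has the sign of $k$ and modulus at least $|k|$. For free solutions, Plancherel's theorem gives $\|\psi(t)\|=\|f(v)\|_{L^2(du\,dy)}$.

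\emph{Step 1: The wave guide.} Fix a large integer $N$, and take $W$, $E(k)$ and $h_k$ from Lemma~\ref{lem:flat}. Constants may depend on $N$ but not on $n$. Put $\ell=n^{1/N}$, $E=E(1)$ and $E'=E'(1)$. Let $\zeta(v)$ be smooth, equal to $1$ on $[0,n]$ and supported in $[-1,n+1]$, with switching profiles independent of $n$. Let $\widehat F\in C_c^\infty(-1,1)$ be real and even with $\|F\|_2=1$. Let $f$ solve \eqref{schr} with $w=\zeta(v)W(y)$ and
\[
f(v,u,y)=\sqrt{\frac\ell{2\pi}}\int\widehat F(\ell(k-1))\,h_k(y)\,e^{i(ku-E(k)v)}\,dk\qquad\text{for }0\le v\le n .
\]
Since $W$ is odd, $g(v,u,y)=\overline{f(v,u,-y)}$ solves the same equation, with $k$ near $-1$. On the support of the integrand, $E(k)=E+E'(k-1)+O(\ell^{-N-1})$. Hence, uniformly for $0\le v\le n$,
\begin{equation}\label{packet}
f=\ell^{-1/2}F\Big(\frac{u-E'v}\ell\Big)h_1(y)\,e^{i(u-Ev)}+O(1/\ell)\qquad\text{in }L^2(du\,dy).
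\end{equation}
On the two switching intervals, the propagator of \eqref{schr} preserves the Schwartz space in $y$ and is smooth in $k$. So $f$ and $g$ are Schwartz functions of $(u,y)$. Differentiation in $k$ gives, for every $j$,
\begin{equation}\label{moments}
\|u^jf(v)\|+\|u^jg(v)\|\le C_jn^j\qquad\text{for }-1\le v\le n+1 .
\end{equation}

Let $\Phi,\Psi$ be the Dirac solutions given by $f,g$. They equal free solutions $\Phi_{\rm in},\Psi_{\rm in}$ for $v\le-1$ and $\Phi_{\rm out},\Psi_{\rm out}$ for $v\ge n+1$, all of norm one. The energy is positive for $\Phi_{\rm in},\Phi_{\rm out}$ and negative for $\Psi_{\rm in},\Psi_{\rm out}$. These free solutions are also the $L^2$ asymptotes as $t\to\mp\infty$. Indeed, $\Phi$ and $\Psi$ decay rapidly on the slab $-1\le v\le n+1$. Moreover, the norm of a free solution on $\{|x^3|\ge|t|-C\}$ tends to zero, because its asymptotic velocity is almost surely not parallel to the $x^3$-axis.

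Now cut off the guide. With $\kappa=s_*-\frac12$, put
\[
w_1=\chi(u/L)\,\zeta(v)W(y),\qquad L=n^{1+\kappa},
\]
where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Then $\Phi$ solves the equation for $w_1dv$ up to the error $(1-\chi)\zeta Wfe$. On the support of this error, $1+|t|\lesssim|u|$. By Cauchy-Schwarz in $t$ and \eqref{moments}, its $L^1L^2$ norm is at most $C_jn^{3/2}(n/L)^j$, which tends to zero for large $j$. The same holds for $\Psi$. Hence the exact solutions for $w_1dv$ with asymptotes $\Phi_{\rm out}$ and $\Psi_{\rm in}$ differ from $\Phi$ and $\Psi$ by $o(1)$ in $L^\infty L^2$. In particular,
\[
\sk{\Phi_{\rm out},S_0^{w_1dv}\Psi_{\rm in}}=\sk{\Phi_{\rm out},\Psi_{\rm out}}+o(1)=o(1).
\]

\emph{Step 2: The resonant field.} Take $0\le b\in C_c^\infty((0,1)\times\R\times\R^2)$, $b\ne0$, and put
\[
w_2=\frac\epsilon n\,b\Big(\frac vn,\frac{u-E'v}\ell,y\Big)\cos(2u-2Ev).
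\]
This field lasts for a time $O(n)$, so $\|w_2\|_{L^1L^\infty}\le C\epsilon$. Expanding in $w_2$ around the evolution for $w_1$ gives
\[
\sk{\Phi_{\rm out},S_0^{(w_1+w_2)dv}\Psi_{\rm in}}=-i\int w_2\,\overline f\,g\;dv\,du\,dy+O(\epsilon^2)+o(1).
\]
By \eqref{packet} and the Riemann-Lebesgue lemma, the integral converges as $n\to\infty$ to
\[
\frac\epsilon2\int b(v,u,y)\,F(u)^2\,h_1(y)h_1(-y)\,dv\,du\,dy>0 .
\]
Fix $\epsilon$ small. Then the amplitude has modulus at least some $c>0$ for all large $n$.

\emph{Step 3: Boost and dilation.} Let $\mu=n^{2+\kappa}$ and $\lambda=\mu^2/n=n^{3+2\kappa}$, so that $L=\lambda/\mu$. The metric is $-2\,dv\,du-dy^2$ and $n\lambda=\mu^2$. So $(v,u,y)\mapsto(nv,\lambda u,\mu y)$ is a boost composed with a dilation. It preserves the massless equation and the sign of the energy, and it acts unitarily on solutions after normalization. Let
\[
A_n=n\,(w_1+w_2)(nv,\lambda u,\mu y)\,dv,
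\]
and let $\phi_n,\psi_n$ be the transforms of $\Phi_{\rm out},\Psi_{\rm in}$. The amplitude is unchanged, the momenta are at least $\lambda/2\ge n$, and the supports of the $A_n$ stay bounded.

The guide now has size $O(n)$ on a set of volume $O(\mu^{-3})$, and each derivative costs a factor $O(\mu)$. The resonant field has size $O(1)$ on a set of volume $O(\ell\lambda^{-1}\mu^{-2})$, and each derivative costs a factor $O(\lambda)$. Interpolation between $L^2$ and $H^2$ gives
\[
\|A_n\|_{H^s}^2\lesssim n^2\mu^{2s-3}+\frac\ell n\,\lambda^{2s-2}=\mu^{2(s-s_*)}+n^{1/N}\lambda^{2(s-s_*)} .
\]
Here we used $(2+\kappa)(3-2s_*)=2$ and $(3+2\kappa)(2s_*-2)=1$. Since $s<s_*$, the right side tends to zero if $N$ was chosen large enough. \qed

\appendix
\section{Appendix}

\begin{lemma}[Free Estimates]\label{lem:free}
\mbox{}
\begin{enumerate}[(i)]
\item $\|G^X(t)-G^X(t')\|_{I_2}\le C\|X\|_{L^2([t',t]\times\R^3)}$ for every matrix valued $X$.
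\item Let $X=\chi\cos(\lambda t)\alpha^1$ with $0\le\chi\in C_c^\infty((0,T)\times\R^3)$, $\chi\ne0$. Then $\|G^X(T)\|_{I_2}\ge c_\chi>0$ for large $\lambda$.
\item Let $\phi,\psi$ be free solutions of norm one, and let $\phi,\psi,F$ have frequencies as in Lemma~\ref{lem:bilinear}. Then
\[
\Big|\int_J\sk{\phi,F\psi}dt\Big|\lesssim\lambda^{1/2}\min(\mu,\nu)^{1/2}\|F\|_{L^2(J\times\R^3)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k\ne0$. In bipolar coordinates with azimuth $\varphi$,
\begin{equation}\label{bipolar}
dp=\frac{\omega_p\,\omega_{p-k}}{|k|}\,d\omega_p\,d\omega_{p-k}\,d\varphi,\qquad|\omega_p-\omega_{p-k}|\le|k| .
\end{equation}
It follows that $\int\delta(\xi-\omega_p-\omega_{p-k})\,dp\le C\xi^2$.

(i) Let $\widetilde X$ be the space-time Fourier transform of $1_{[t',t]}X$. Up to a constant, the two blocks of $G^X(t)-G^X(t')$ have the kernels
\[
\frac{P_\pm(p)\,\widetilde X(\mp(\omega_p+\omega_q),p-q)\,P_\mp(q)}{\omega_p+\omega_q}.
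\]
Square, integrate at fixed $k=p-q$ using the bound above, and apply Plancherel's theorem.

(ii) There is $\delta>0$ such that, for large $\lambda$, the scalar factor of $\widetilde X(-\xi,k)$ is bounded below on $|\xi-\lambda|,|k|\le\delta$. For such $k$, the set of $p$ with $|\omega_p+\omega_{p-k}-\lambda|\le\delta$ and $|p_1|\le|p|/2$ has volume at least $c\lambda^2$. On this set, $\tr|P_+(p)\alpha^1P_-(p-k)|^2=2(1-p_1^2/|p|^2)+O(1/\lambda)\ge1$. The claim follows from the kernel in (i).

(iii) We first show that a free solution with frequencies in a cube of side $\mu\ge1$ inside $\{|p|\lesssim\lambda\}$ satisfies
\begin{equation}\label{cube}
\|\psi\|_{L^4(\R^4)}\lesssim(\lambda\mu)^{1/4}\|\psi(0)\| .
\end{equation}
By Minkowski's inequality it suffices to treat one scalar component with one sign of the energy. Apply Plancherel and Cauchy-Schwarz to $\psi^2$. It remains to bound $\int\delta(\xi-\omega_p-\omega_{k-p})\,dp$, over $p$ and $k-p$ in the cube, by $C\lambda\mu$. By \eqref{bipolar}, this integral is at most $C\sup(\omega_p\omega_{k-p})\min(1,\mu/|k|)$. If the cube lies within distance $10\mu$ of the origin, this is $O(\mu^2)$. Otherwise $|k|\gtrsim\omega_p$, and it is $O(\lambda\mu)$. This proves \eqref{cube}.

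If $\nu\le\mu$, use H\"older's inequality with $\|\phi\|_4\lesssim\lambda^{1/2}$ and $\|\psi\|_4\lesssim\nu^{1/2}$. If $\mu<\nu$, decompose $\phi$ and $\psi$ into frequency cubes of side $\mu$. Each cube is coupled by $F$ to $O(1)$ others. H\"older's inequality, \eqref{cube} and Cauchy-Schwarz over the cubes give the claim.
\end{proof}

\begin{lemma}[A Flat Band]\label{lem:flat}
For every $N\ge2$ there is an odd $W\in C_c^\infty(\R^2,\R)$ such that, for $k$ near $1$, the operator $-\Delta/(2k)+W$ has a simple lowest eigenvalue $E(k)<0$ with
\[
E''(1)=\dots=E^{(N)}(1)=0 .
\]
The normalized ground state $h_k$ is positive, and $k\mapsto h_k$ is smooth with values in the Schwartz space.
\end{lemma}

\begin{proof}
The planar Coulomb operator $-\Delta/(2k)-1/|y|$ has the ground state $e^{-2k|y|}$. Its eigenvalue $-2k$ is simple, isolated and linear in $k$. We perturb this example.

The normalized density is $\varrho_k=8\pi^{-1}k^2e^{-4k|y|}$. At $k=1$, its $j$-th derivative in $k$ is $e^{-4|y|}$ times a polynomial in $|y|$ of exact degree $j$. So there are real $\varphi_2,\dots,\varphi_N\in C_c^\infty(\{1<|y|<2\})$ with $\int\varphi_i\,\partial_k^j\varrho_k|_{k=1}=\delta_{ij}$. Let $E_\infty(k,z)$ be the lowest eigenvalue for the potential $-1/|y|+\sum_iz_i\varphi_i$. By first-order perturbation theory, the map
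\[
z\mapsto\big(\partial_k^jE_\infty(1,z)\big)_{j=2}^N
\]
vanishes at $z=0$, and its derivative there is the identity.

Choose $\chi_n\in C_c^\infty(\R^2\setminus\{0\},[0,1])$ that increase to $1$ and equal $1$ on the annulus. Put
\[
W'_{n,z}=-\frac{\chi_n}{|y|}+\sum_iz_i\varphi_i,\qquad W_{n,z}(y)=W'_{n,z}(y)-W'_{n,z}(2y_n-y),
\]
with $y_n$ so large that the support of the second term escapes to infinity. For small real $z$ we have $W'_{n,z}\le0$, and hence $W_{n,z}\ge-1/|y|+\sum_iz_i\varphi_i$. So the min-max levels for $W_{n,z}$ lie above those of the perturbed Coulomb operator. Using the ground state of the latter as a trial function, we see that the lowest eigenvalue $E_n(k,z)$ tends to $E_\infty(k,z)$ for real $(k,z)$ near $(1,0)$. For large $n$ it is therefore separated from the rest of the spectrum by a uniform gap.

Varying $(k,z)$ is a form-bounded perturbation, uniformly in $n$. By analytic perturbation theory \cite[Chapter VII, \S4]{Kato}, the $E_n$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $(1,0)$. By Vitali's theorem they converge with all derivatives. The inverse function theorem now gives, for large $n$, a small real $z$ with $\partial_k^jE_n(1,z)=0$ for $2\le j\le N$. The potential $W=W_{n,z}(\cdot+y_n)$ is odd and has the required eigenvalue.

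Ground states of Schr\"odinger operators are positive. The last assertion follows from $h_k=-(-\Delta/(2k)-E(k))^{-1}Wh_k$ and elliptic regularity, since $E(k)<0$.
\end{proof}

\end{document}
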